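# Seven Posts per State: Short Proofs for the Full Tilt Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the full tilt model, a global signal slides every piece on a grid board in one direction until it is blocked. Balanza-Martinez et al. proved that occupancy, relocation and reconfiguration in this model are PSPACE-complete for $1\times1$ tiles and one $2\times2$ block, using gadgets verified by computer. We prove all three statements with one board: an open square containing seven single-cell obstacles for each state of a family of finite automata, one more for each accepting state, and one at the goal. The obstacles are listed in a nine-line table, and the reduction is checked by hand. We also give a short proof of the same authors' theorem on universal constructors for patterns and general shapes. It uses a board made of five rectangles and meets all of their bounds.

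## 1 Introduction

The tilt model of Becker et al. [4] describes particles that cannot be steered individually. They lie on a grid with blocked cells, and the only control is to push all of them as far as possible to the north, east, south or west. Particles may carry labels that make them bond on contact.

Balanza-Martinez et al. [2] proved two central results about this model. The first concerns design: a single configuration of size $O(hw)$ can build every $h\times w$ binary pattern, and every shape of that size if helper tiles may remain. The second concerns prediction: it is PSPACE-complete to decide whether a cell can be occupied, a piece relocated, or a configuration reached. We reprove both results. The main simplification is in the second.

### 1.1 Motivations

A tilt acts on the whole board, so a hardness proof must control every gadget under every tilt sequence, including sequences intended for other gadgets. In [2] this is done by an exhaustive computer search of a gadget implementing the crossing toggle of [5]. Reconfiguration then requires a larger gadget, reset wires and a second search.

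Unit tiles were later shown to suffice, by a reduction from nondeterministic constraint logic [3]. Hardness has since been proved for a fixed repeating tilt sequence, by simulating Turing machines [1], and for hole-free boards, by a reduction from finite function generation [7]. The last two results impose restrictions that the theorem of [2] does not. Our aim is an elementary proof of that theorem.

### 1.2 Our Contributions in Detail

Our reduction has no corridors and no logic, crossing or reset gadgets. One tile follows the state of each automaton. An unintended tilt throws a tile to the edge of the board, and it never returns. The target cell can be occupied only if all tiles queue behind one obstacle. That queue rules out unintended tilts, tests that all automata accept, and determines the final configuration. One argument therefore settles all three problems.

| Proof | Pieces | Geometry | Method |
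|---|---|---|---|
| [2] | $1\times1$, one $2\times2$ | Connected | Toggle gadgets, computer search |
| [3] | $1\times1$ | Connected | Constraint logic gadgets |
| [7] | $1\times1$ | Simple | Finite function generation |
| **Theorem 4.4** | $1\times1$, optionally one $2\times2$ | Connected | One table of obstacles |

*Table 1: Proofs of PSPACE-completeness.*

Two ingredients come from earlier work.

- Becker et al. [4] use isolated obstacles to route each particle along its own rows and columns. They also let two four-tilt sequences select between two permutations.
- Simulating automata by sliding pieces goes back to Holzer and Schwoon's proof for the game Atomix [8]. In the tilt model, the closest work is by Fekete et al. [6]. They simulate automata with particles and prove PSPACE-completeness of a gathering problem in mazes, where colliding particles merge.

Our contribution is the explicit layout and its short analysis. The comparison with [1, 3, 6, 7] rests on their stated results and methods, rather than on a line-by-line count.

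Our constructor (Theorem 3.2) retains the plan of [2]: separate sticky tiles with sand, keep or discard them one at a time, and stack the resulting rows. We replace the winding fuel path and the two-part construction chamber by rectangles whose contents move as rigid blocks. The drop-shape builder and the domino reduction for rectangular boards in [2] are separate constructions, which we do not treat.

## 2 Preliminaries

We use the model of [2] and write $[a,b]$ for an interval of integers.

**Board.** A board is a rectangle of cells, each *open* or *blocked*. Its size is its number of cells, and it is given cell by cell. It is *connected* if its open cells are connected, and *simple* if they also enclose no hole.

**Tiles and Configurations.** A tile is a labeled unit square on an open cell. Adjacent tiles bond if their labels attract, and a *polyomino* is a maximal set of tiles connected by bonds. *Sand*, with label $\varepsilon$, attracts nothing. A configuration is a board with non-overlapping polyominoes on it.

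**Step and Tilt.** Fix a direction $d\in\{N,E,S,W\}$. A polyomino is stuck if a unit move in direction $d$ would make it overlap a blocked cell or a stuck polyomino. In a *step*, all other polyominoes move one unit, after which new bonds form. A polyomino that leaves the board is deleted. A *tilt* repeats steps until nothing changes.

**Universal Builders.** A configuration represents a shape (a connected set of cells) or a labeled pattern *strongly* if its only polyomino is a translate of it. It represents it *weakly* if helper polyominoes may also be present. A configuration is strongly or weakly *universal* for a class if every member can be so represented after some tilt sequence.

## 3 Patterns and General Shapes

### 3.1 Construction

Take labels $a_1,\dots,a_k$, each attracting itself and all the others. Put $L=2kw$ and $X=L+1$. The board is $[-L-1,X+w+1]\times[-2h-3,1]$, and its open cells are the union of five rectangles.

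| Part | $x$ | $y$ |
|---|---|---|
| Tank | $[-L,-1]$ | $[-2h+1,0]$ |
| Feed | $[0,X]$ | $0$ |
| Shaft | $X$ | $[-h-2,1]$ |
| Collector | $[1,X+w]$ | $-h-2$ |
| Pit | $[1,w]$ | $[-2h-2,-2]$ |

The rectangles form a chain that encloses nothing, so the board is simple. The top of the shaft is the only exit. The collector meets the pit in its middle row, with $h$ rows above and $h$ below.

Initially the tank is full and the rest of the board is empty. From the top, its $2h$ rows alternate between the *fuel row*
$$(\varepsilon\,a_1\,\varepsilon\,a_2\cdots\varepsilon\,a_k)^w$$
and a row of sand. Every word of length $w$ over $\{\varepsilon,a_1,\dots,a_k\}$ is a subsequence of the fuel row: take one letter from each of its $w$ groups.

```
# # # # # # # # # # . # # #
# o a o a . . . . . . # # #     feed
# o o o o # # # # # . # # #
# o a o a # . . # # . # # #
# o o o o # . . # # . # # #
# # # # # # . . . . . . . #     collector
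# # # # # # . . # # # # # #
# # # # # # . . # # # # # #
# # # # # # # # # # # # # #
    tank    pit   shaft
```

*Figure 1: The constructor for $h=w=2$ and $k=1$. Sand is shown as `o`.*

We use four commands.

| Load | Keep | Discard | Stack |
|---|---|---|---|
| $\langle N,E\rangle$ | $\langle S,E\rangle$ | $\langle N,S,E\rangle$ | $\langle W,S\rangle$ |

### 3.2 Formal Results

**Lemma 3.1.** Suppose that the tank holds a nonempty block of consecutive original rows, the pit holds a block of at most $h$ full rows at its bottom, and there are no other tiles. Let $u$ be a subsequence of length at most $w$ of the uppermost row in the tank. Then at most $3L+2$ tilts pack $u$ at the east end of the collector and expel the rest of that row. The other rows remain intact, and the pit's block ends at the bottom.

*Proof.* The blocks in the tank and pit reach from wall to wall. Vertical tilts therefore translate them rigidly, and horizontal tilts can move only a row that is level with an opening. The pit's block always rests against the top or bottom, so it is never level with its opening during a horizontal tilt.

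Apply Load. The uppermost row rises to $y=0$ and slides wholly into the feed, with its east tile in the shaft. It forms no bond with the row beneath it, because one of the two is all sand. It has no internal bonds either. From now on, each tilt $S$ leaves the top level of the tank empty. The only horizontal tilt in Keep or Discard directly follows an $S$, so these commands release nothing from the tank.

Among the tiles in the feed and collector, a vertical tilt moves only the one in the shaft. Discard sends it off the board. Keep drops it into the collector and pushes it east against the tiles kept earlier. There is room, because the collector has $w$ cells east of the shaft. Both commands end by advancing the next tile, if any, into the shaft.

Apply Keep to the tiles of $u$ and Discard to the others. Tiles leave the feed from east to west and fill the collector from east to west, so their order is preserved. The last vertical tilt is $S$. ∎

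**Theorem 3.2.** For all positive integers $h,w,k$, there is a configuration on a simple board of size $O(hwk)$ that is

1. strongly universal for the $h\times w$ rectangular patterns over $k$ labels, and
2. weakly universal for the shapes patterned with $k$ labels that fit in an $h\times w$ box.

Each target is built in $O(hwk)$ tilts. In particular, binary patterns ($k=2$) and general shapes ($k=1$) need size $O(hw)$ and $O(hw)$ tilts.

*Proof.* Fill the unused cells of the target's $h\times w$ box with sand. Process the rows of this array from bottom to top, as follows.

Use Lemma 3.1 to extract the required row from the next fuel row, and apply Stack. The tilt $W$ carries the row into the middle of the pit, where it reaches from wall to wall. At most $h-1$ rows lie at the bottom, so it does not touch them on the way. The tilt $S$ sets it on top of them. Then expel the next sand row, using Lemma 3.1 with $u$ empty.

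After $h$ rounds, which take at most $6h(L+1)$ tilts, only the array remains. Its sticky tiles are connected, so they form one polyomino. For a rectangular pattern the array contains no sand. Finally, the board has size $(2L+w+4)(2h+5)=O(hwk)$. ∎

## 4 PSPACE-complete Results

We state the three problems and the problem we reduce from, then describe the board and prove the reduction correct. This section is independent of Section 3.

### 4.1 Problems in the Tilt Model

Each problem gives a configuration and asks whether some tilt sequence ends with the following outcome.

**Occupancy.** A specified cell holds a tile.

**Relocation.** A specified polyomino is at a specified position.

**Reconfiguration.** The configuration equals a specified one.

### 4.2 Automata Intersection

We reduce from a classical problem. Its standard hardness proof is included for completeness.

**Theorem 4.1 (Kozen [9]).** Given complete deterministic finite automata $A_1,\dots,A_r$ over $\{0,1\}$, it is PSPACE-hard to decide whether they accept a common word.

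*Proof.* Consider a deterministic polynomial-space Turing machine and an input. First use letters $(j,p,a)$, meaning that the head is on cell $j$, in non-halting state $p$, and reads $a$. One automaton stores the head position and machine state. Each tape cell has an automaton storing its symbol. All start in the initial configuration of the machine.

On reading $(j,p,a)$, the head automaton and the automaton of cell $j$ compare the letter with what they store. Each performs its part of the machine's transition if it agrees, and enters a rejecting sink otherwise. The other automata keep their states. The head automaton accepts when the machine does, and a cell automaton accepts outside its sink. The commonly accepted words are exactly the transcripts of accepting runs.

Finally, encode the polynomially many letters by binary strings of equal logarithmic length. Replace each state's outgoing transitions by a binary tree whose new states reject, and send unused codes to the sink. ∎

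### 4.3 Construction

Name the states of the automata $2,4,\dots,m$, listing those of $A_1$ first, then those of $A_2$, and so on. Thus $r\le m/2$. Let $f(q)$ and $g(q)$ be the successors of state $q$ under $0$ and $1$. Let $s_i$ be the start state of $A_i$, and let $F$ be the set of all accepting states.

**Board.** Surround the square $[-5m,5m]^2$ with a blocked frame. Inside the square, block only the cells in Table 2, which we call *posts*. Row $y$ and column $x$ are named by their coordinates.

| Line | Post | Present for |
|---|---|---|
| row $q$ | $(m+q+1,\ q)$ | every state $q$ |
| column $m+q$ | $(m+q,\ m+q+1)$ | every state $q$ |
| row $m+q$ | $(f(q)-1,\ m+q)$ | every state $q$ |
| row $q$ | $(-m-q-1,\ q)$ | every state $q$ |
| column $-m-q$ | $(-m-q,\ 2m+q+1)$ | every state $q$ |
| row $2m+q$ | $(g(q)+1,\ 2m+q)$ | every state $q$ |
| column $q$ | $(q,\ q-1)$ | every state $q$ |
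| column $m+q$ | $(m+q,\ -1)$ | $q\in F$ |
| row $0$ | $(-r,\ 0)$ | once |

*Table 2: The posts.*

The listed lines have even coordinates, and differently named lines are distinct. Every post except the last has an odd coordinate, and column $-r$ is not listed. Hence **each listed line contains only the posts assigned to it**. Column $0$ contains no post, and all posts lie in $[-4m,4m]^2$.

The board is connected. Each row other than $-1$ has at most one post on each side of column $0$, so each of its open cells is joined horizontally to column $0$ or to a side of the square. These are joined by the top row. The open cells of row $-1$ adjoin the post-free row $-2$.

**Tiles.** Call $(q,q)$ the *home* of state $q$. There are $r$ non-bonding unit tiles, and tile $i$ starts at the home of $s_i$.

**Routes.** Table 2 gives three routes from the home of $q$:

$$(q,q)\xrightarrow{E}(m+q,\,q)\xrightarrow{N}(m+q,\,m+q)\xrightarrow{W}(f(q),\,m+q)\xrightarrow{S}(f(q),f(q)),\tag{1}$$

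$$(q,q)\xrightarrow{W}(-m-q,\,q)\xrightarrow{N}(-m-q,\,2m+q)\xrightarrow{E}(g(q),\,2m+q)\xrightarrow{S}(g(q),g(q)),\tag{2}$$

$$(q,q)\xrightarrow{E}(m+q,\,q)\xrightarrow{S}(m+q,\,0)\qquad\text{if }q\in F.\tag{3}$$

On these routes, tile $i$ travels only along lines indexed by states of $A_i$. In any one tilt, different tiles therefore use different parallel lines and do not interfere. So route (1) makes every automaton read $0$, and route (2) makes every automaton read $1$.

### 4.4 The Three Problems are PSPACE-complete

A tilt packs the tiles in each maximal open segment of a line against one end, preserving their order. Two consecutive tilts along the same axis thus have the same effect as the second alone. This gives the standard fact (see, e.g., [6]) that a shortest sequence *alternates* between horizontal and vertical tilts.

**Lemma 4.2.** Suppose that during an alternating sequence a tile is tilted with no post ahead of it in its line. Then it ends that tilt, and every later tilt, outside $[-4m,4m]^2$.

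*Proof.* The tile stops against the frame, behind at most $r-1$ other tiles. Its coordinate along the direction of motion then has absolute value at least $5m-r>4m$. The perpendicular line through it contains no post. The next tilt acts along that line, so the argument repeats. ∎

**Lemma 4.3.** The following are equivalent.

- (a) The automata accept a common word.
- (b) The configuration with tile $i$ at $(i-r,0)$, for every $i$, is reachable.
- (c) Tile $r$ can be relocated to the origin.
- (d) The origin can be occupied.

*Proof.* Assume (a). Read the common word using routes (1) and (2), then take route (3). The tiles now lie on row $0$, east of the origin, in the order $1,\dots,r$. A tilt $W$ packs them against the post $(-r,0)$, which gives (b). Clearly (b) implies (c), and (c) implies (d).

Assume (d), and take a shortest sequence that occupies the origin. It is nonempty and alternating. After its last tilt, every cell from the origin up to the next blocked cell in that direction holds a tile. To the north, east or south this would require $5m+1>r$ tiles. To the west it requires exactly $r$. So all tiles finish in $[1-r,0]\times\{0\}$. By Lemma 4.2, **every tile has a post ahead of it at every tilt**.

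The first tilt is horizontal, since $S$ would change nothing and $N$ has no post ahead. Suppose now that the tiles are at the homes of the states $q_1,\dots,q_r$ reached by a word $z$, and that the next tilt is horizontal. By alternation there are three cases.

- The next tilt is $W$. Each of the next three lines of route (2) has a single post, so the sequence must follow (2).
- The next tilts are $E,N$. Each remaining line of route (1) has a single post, so the sequence must follow (1).
- The next tilts are $E,S$. Column $m+q_i$ must have a post south of tile $i$, so $q_i\in F$ for every $i$.

Routes (1) and (2) never stop at the origin, so the sequence cannot end on them. They finish at homes with a vertical tilt, and the same analysis then applies to $z0$ or $z1$. Since the sequence is finite, the third case eventually occurs. At that point every automaton accepts $z$. ∎

**Theorem 4.4.** Occupancy, relocation and reconfiguration are PSPACE-complete. They remain so on connected boards whose pieces are non-bonding $1\times1$ tiles, either alone or together with exactly one $2\times2$ block.

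*Proof.* For arbitrary polyominoes, a configuration takes polynomial space and a tilt can be computed in polynomial time. Guessing tilts one at a time places all three problems in NPSPACE, which equals PSPACE [10].

The board of Section 4.3 is connected, has size $O(m^2)$, and can be constructed in polynomial time. Theorem 4.1 and Lemma 4.3 give hardness of all three problems for unit tiles. This holds whether or not the tiles are distinguishable, since the target in (b) occupies the origin.

To include a $2\times2$ block, make the frame two cells thick and place the block on $[5m,5m+1]^2$, opening the three frame cells it covers. The board remains connected. The frame stops the block in all four directions, so it acts as one extra blocked cell at a corner of the square. The bound $5m-r$ in Lemma 4.2 allows for this cell, and the rest of the proof is unchanged. In the target configuration the block stays where it is. ∎

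## 5 Future Work

Every post in our reduction is a hole in the board, whereas hardness is known even without holes [7]. Is there a hole-free reduction with a comparably short description? It would also be useful to have a coordinate description as short as Section 3.1 for the strongly universal drop-shape builder of [2].
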